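\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\K{{\mathbb K}}
\def\T{{\bf T}}
\def\F{{\mathcal F}}
\def\one{{\bf 1}}
\def\epsilon{\varepsilon}
\def\kappa{\varkappa}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{A short proof of Shkarin's theorems on hypercyclic tuples of
operators on $\C^n$ and $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shkarin found the least size of a hypercyclic tuple in each
commutative cyclic algebra of real or complex $n\times n$ matrices.
It follows that the smallest hypercyclic tuples on $\C^n$ and $\R^n$
have $n+1$ and $\lceil n/2\rceil+1$ members respectively. We give a
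short proof of his theorems which covers both fields at once. It
rests on the fact that logarithms lift uniquely modulo nilpotent
elements. No normal forms, spectral idempotents, functional calculus
or Lie theory are needed, and neither is Kronecker's theorem.
\end{abstract}

\section{Introduction}

In this note $\K$ is $\R$ or $\C$, $n$ is a positive integer,
$\Z_+=\{0,1,2,\dots\}$ and $L(\K^n)$ is the algebra of linear
operators on $\K^n$. Commuting elements $T_1,\dots,T_p$ of a unital
algebra generate the semigroup
$$
\F_\T=\{T_1^{q_1}\cdots T_p^{q_p}:q_j\in\Z_+\},\qquad
\text{where $\T=(T_1,\dots,T_p)$.}
$$
If the $T_j$ are operators on $\K^n$, the sets $\F_\T x$ with
$x\in\K^n$ are the {\it orbits} of $\T$, and $\T$ is {\it
hypercyclic} when one of them is dense. The notion is due to Feldman
\cite{feld}, who exhibited hypercyclic $(n+1)$-tuples on $\C^n$ and
asked whether $n$ operators can be enough. Shkarin \cite{shk} showed
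that they cannot, by solving the problem inside each commutative
matrix algebra.

A subalgebra $\A$ of $L(\K^n)$ is {\it cyclic} if $\A x=\K^n$ for
some $x$, called a {\it cyclic vector}. A {\it character} of a
$\K$-algebra $\A$ is a non-zero $\K$-algebra homomorphism $\A\to\C$.
For $\K=\C$ we write $\kappa(\A)$ for the number of characters. For
$\K=\R$ we write $\kappa_1(\A)$ for the number of real-valued
characters and $\kappa_0(\A)$ for the number of conjugate pairs
formed by the others. As in \cite{shk}, a cyclic vector lets us
replace the space by the algebra.

\begin{lemma}\label{cyc}
If $x$ is a cyclic vector for a commutative subalgebra $\A$ of
$L(\K^n)$, then $I\in\A$ and $a\mapsto ax$ is a linear isomorphism of
$\A$ onto $\K^n$.
\end{lemma}

\begin{proof}
If $b\in\A+\K I$ and $bx=0$, then $b$ vanishes on $\A x=\K^n$ by
commutativity, so $b=0$. This gives injectivity. Choosing $a\in\A$
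with $ax=x$ and taking $b=a-I$ gives $I\in\A$.
\end{proof}

Our aim is a new proof of the two main results of \cite{shk}.

\begin{theorem}\label{thc}
A commutative cyclic subalgebra $\A$ of $L(\C^n)$ contains a
hypercyclic tuple of $2n-\kappa(\A)+1$ operators. Shorter tuples from
$\A$ have only nowhere dense orbits, and so are not hypercyclic.
\end{theorem}

\begin{theorem}\label{thr}
A commutative cyclic subalgebra $\A$ of $L(\R^n)$ contains a
hypercyclic tuple of $n-\kappa_0(\A)+1$ operators. Shorter tuples
from $\A$ have only nowhere dense orbits.
\end{theorem}

Minimizing over $\A$ gives the following two statements, also from
\cite{shk}.

\begin{corollary}\label{cn}
The smallest hypercyclic tuples on $\C^n$ have $n+1$ members. For
$n\geq2$, the smallest ones that are not simultaneously
diagonalizable have $n+2$ members.
\end{corollary}

\begin{corollary}\label{rn}
There is a hypercyclic tuple of $\lceil n/2\rceil+1$ operators on
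$\R^n$. Shorter commuting tuples on $\R^n$ have only nowhere dense
orbits.
\end{corollary}

We know of three earlier approaches. Shkarin \cite{shk} obtains
spectral idempotents by contour integration and logarithms by the
holomorphic functional calculus. In the real case he complexifies
$\A$ and studies the squaring map, in order to split the group of
invertible elements into $\exp(\A)$ and a finite group. He then
applies Kronecker's theorem, treating the two fields separately.
Ayadi and Marzougui \cite{am1,am2} bring the matrices to a
simultaneous block triangular form and derive the count from a
general criterion for density of an orbit. Abels and Manoussos
\cite{abma} use Zariski closures, the structure of abelian Lie groups
and Kronecker's theorem. Their answer is expressed through the
dimension of a maximal torus and the group of components, both of
which must still be computed for a given $\A$.

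The proof below does not decompose the algebra or the space. The
structure theory is replaced by Lemma~\ref{lift}, which says that a
logarithm of $a$ can be chosen exactly as freely as logarithms of the
numbers $\chi(a)$, where $\chi$ runs over the characters up to
conjugation. Kronecker's theorem and its extension to disconnected
groups are replaced by one application of Baire's theorem, in which
we solve an equation for the last generator.

The general plan is taken from \cite{shk}: pass to logarithms, square
to remove signs, and use a basis containing generators of the kernel
of the exponential map. The device of choosing square roots in
prescribed components appears in \cite[Section~2]{abma}, where
complex spaces are also treated as real ones, and matrices with just
one negative real eigenvalue play the same role in \cite{am2}. The
logarithm of a unipotent element is classical. The category argument
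is modelled on the usual proof of Birkhoff's transitivity theorem
\cite[Chapter~1]{bama}.

\section{Lifting of logarithms}

In this section $\A$ is a unital commutative real algebra of
dimension $n$, $k=\kappa_0(\A)$, $m=\kappa_1(\A)$ and
$e^a=\sum_{j\geq0}a^j/j!$ for $a\in\A$.

We first recall some textbook algebra. The quotient of $\A$ by a
prime ideal is a finite dimensional integral domain, hence a field,
hence $\R$ or $\C$. So the prime ideals are maximal and are exactly
the kernels of characters, and two characters share a kernel only if
they are equal or conjugate. Let $\chi_1,\dots,\chi_k$ represent the
conjugate pairs and let $\chi_{k+1},\dots,\chi_{k+m}$ be the
real-valued characters. By the Chinese remainder theorem these lists
are finite and the homomorphism
$$
\Phi=(\chi_1,\dots,\chi_{k+m}):\A\to\C^k\times\R^m
$$
is onto. In particular, $2k+m\leq n$. The kernel $N$ of $\Phi$ is the
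intersection of all prime ideals, so it consists of the nilpotent
elements. An element $a$ is invertible if and only if it lies in no
maximal ideal, that is, no coordinate of $\Phi(a)$ is zero. Thus the
invertible elements form a dense open subset of $\A$. (See
\cite[Chapter~1]{atma} for the facts on ideals used here.) Finally,
$\Phi(e^y)=e^{\Phi(y)}$, where the exponential on the right is taken
coordinatewise.

\begin{lemma}\label{lift}
Let $a\in\A$ and $z\in\C^k\times\R^m$ satisfy $\Phi(a)=e^z$. Then
there is exactly one $w\in\A$ such that $e^w=a$ and $\Phi(w)=z$.
\end{lemma}

\begin{proof}
Fix $y$ with $\Phi(y)=z$. Then $ae^{-y}\in\one+N$, and we are looking
for $w=y+\nu$ with $\nu\in N$ and $e^\nu=ae^{-y}$. There is exactly
one such $\nu$, because $\exp:N\to\one+N$ is a bijection. Its inverse
is $\one+\mu\mapsto\mu-\mu^2/2+\mu^3/3-\cdots$, since the two series
are formal inverses and both terminate on nilpotent elements.
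\end{proof}

Positive numbers have real logarithms and non-zero complex numbers
have complex ones. Hence Lemma~\ref{lift} shows that
\begin{equation}\label{pos}
\text{if $a$ is invertible and $\chi_j(a)>0$ for $k<j\leq k+m$, then
$a\in\exp(\A)$.}
\end{equation}
In particular, the square of any invertible element lies in
$\exp(\A)$.

\begin{lemma}\label{basis}
There are a basis $w_1,\dots,w_n$ of $\A$ and $T_1,\dots,T_n\in\A$
such that
\begin{itemize}\itemsep-2pt
\item[\rm(a)] $T_j^2=e^{w_j}$ for all $j$, and $T_j=\one$ for
$j\leq k$;
\item[\rm(b)] if $e^y=\one$, then $y\in\Z w_1+{\dots}+\Z w_k$;
\item[\rm(c)] every invertible $a\in\A$ equals $te^y$, where $y\in\A$
and $t$ is a product, possibly empty, of some of the $T_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\epsilon_j\in\C^k\times\R^m$ have $1$ in place $j$ and $0$
elsewhere. For $j\leq k$ put $T_j=\one$ and $z_j=2\pi i\,\epsilon_j$.
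For $k<j\leq k+m$ take any $T_j$ such that $\Phi(T_j)$ has $-2$ in
place $j$ and $1$ elsewhere, and put $z_j=(\ln4)\,\epsilon_j$. In
both cases $\Phi(T_j^2)=e^{z_j}$, so Lemma~\ref{lift} gives $w_j$
with $e^{w_j}=T_j^2$ and $\Phi(w_j)=z_j$. These $w_j$ are linearly
independent because the $z_j$ are. Extend them to a basis and put
$T_j=e^{w_j/2}$ for $j>k+m$. Then (a) holds.

If $e^y=\one$, then every coordinate of $e^{\Phi(y)}$ is $1$. So
$\Phi(y)=\Phi(w)$ for some $w\in\Z w_1+{\dots}+\Z w_k$. Since
$e^w=\one$ as well, the uniqueness in Lemma~\ref{lift} gives $y=w$.
This is (b). For (c), let $t$ be the product of the $T_j$ with
$k<j\leq k+m$ and $\chi_j(a)<0$, and apply (\ref{pos}) to $at^{-1}$.
\end{proof}

\section{Proof of Theorems~\ref{thc} and~\ref{thr}}

\begin{proof}[Proof of Theorem~$\ref{thr}$]
By Lemma~\ref{cyc}, $\A$ is unital and has dimension $n$. Let $\T$ be
a tuple from $\A$. The orbit of a cyclic vector is the image of
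$\F_\T$ under a linear isomorphism $\A\to\R^n$, and the orbit of any
other vector $x$ lies in the proper subspace $\A x$. So, with
$k=\kappa_0(\A)$, we must show that $\F_\T$ is dense in $\A$ for some
$(n-k+1)$-tuple and nowhere dense in $\A$ for every shorter tuple.
Let $w_j$ and $T_j$ be as in Lemma~\ref{basis}.

\smallskip
{\it Existence.} Let $\F$ be the semigroup generated by
$T_1,\dots,T_n$, or equivalently by $T_{k+1},\dots,T_n$. By (a), it
contains $e^u$ for every $u\in\Z_+w_1+{\dots}+\Z_+w_n$. Consider the
open cone $C=\{\sum c_jw_j:c_j>0\}$. For a non-empty open
$V\subseteq\A$, the set
$$
C_V=\{z\in C:\ e^{-qz}s\in V\ \text{for some $q\in\Z_+$ and
$s\in\F$}\}
$$
is open. It is also dense in $C$. Indeed, take an invertible
$a\in V$ and use (c) to write $a=te^y$ with $t\in\F$. Given
$z=\sum c_jw_j\in C$ and an integer $q\geq1$, put
$$
u_q=\sum_{j=1}^n\lfloor qc_j\rfloor w_j\qquad\text{and}\qquad
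z_q=\frac{u_q-y}{q}.
$$
Then $z_q\to z$ as $q\to\infty$, while $e^{u_q}t\in\F$ and
$e^{-qz_q}e^{u_q}t=a\in V$. Hence $z_q\in C_V$ for all large $q$.

By Baire's theorem, some $z$ belongs to $C_V$ for all $V$ in a
countable base of $\A$. For this $z$, the $(n-k+1)$-tuple
$(e^{-z},T_{k+1},\dots,T_n)$ generates a dense semigroup.

\smallskip
{\it Minimality.} Let ${\bf S}=(S_1,\dots,S_p)$ be a tuple from $\A$
with $p\leq n-k$, and suppose that $\F_{\bf S}$ is dense in a
non-empty open set $U$. Shrinking $U$, we may assume that its
elements are invertible. Then discarding the non-invertible $S_j$
does not change $\F_{\bf S}\cap U$, so we may assume that all $S_j$
are invertible. By (\ref{pos}), $S_j^2=e^{v_j}$ with $v_j\in\A$. Let
$H$ be the additive group generated by $v_1,\dots,v_p,w_1,\dots,w_k$.
It has at most $n$ generators, so it is a lattice or lies in a proper
subspace. In both cases $H$ is nowhere dense.

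Fix $s\in\F_{\bf S}\cap U$. The derivative of $y\mapsto se^y$ at $0$
is multiplication by $s$. By the inverse function theorem, this map
sends an open neighbourhood $W$ of $0$ homeomorphically onto an open
subset of $U$. Hence the points $y\in W$ with $se^y\in\F_{\bf S}$ are
dense in $W$. For such a $y$, the element $e^y$ is a product of
integer powers of the $S_j$, so $e^{2y}=e^v$ with $v\in H$. By (b),
$2y-v\in H$, and therefore $2y\in H$. Thus $H$ is dense in $2W$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thc}$]
Regard $\A$ as a commutative cyclic real subalgebra of $L(\R^{2n})$.
A character $\chi$ of this real algebra satisfies $\chi(iI)^2=-1$, so
$\chi(iI)=\pm i$. Hence $\chi$ is not real-valued, and exactly one of
$\chi$ and $\overline\chi$ is complex linear. The real algebra
therefore has $\kappa_0=\kappa(\A)$, and Theorem~\ref{thr} in
dimension $2n$ gives the result.
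\end{proof}

\section{Proof of Corollaries~\ref{cn} and~\ref{rn}}

If a commuting tuple on $\K^n$ has a somewhere dense orbit
$\F_\T x$, then the unital algebra $\A$ it generates is cyclic, since
$\A x$ is a subspace containing this orbit. Conversely, every unital
commutative $\K$-algebra of dimension $n$ becomes a cyclic subalgebra
of $L(\K^n)$ when it acts on itself by multiplication.

\begin{proof}[Proof of Corollary~$\ref{cn}$]
Let $\A$ be generated by a hypercyclic tuple, and form $\Phi$ from
the complex linear characters. It maps $\A$ onto $\C^{\kappa(\A)}$,
so $\kappa(\A)\leq n$. If equality holds, then $\A\cong\C^n$ is
spanned by commuting projections, and the tuple is simultaneously
diagonalizable. Both lower bounds now follow from Theorem~\ref{thc}.
They are attained in the algebras $\C^n$ and
$\C^{n-2}\times\C[X]/(X^2)$, which have $n$ and $n-1$ characters. By
Lemma~\ref{cyc}, a hypercyclic tuple in the second algebra generates
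all of it, including a non-zero nilpotent element. So this tuple is
not simultaneously diagonalizable.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{rn}$]
For a real algebra $\A$ of dimension $n$ as above,
$\kappa_0(\A)\leq\lfloor n/2\rfloor$. Equality holds for $\C^{n/2}$
if $n$ is even and for $\C^{(n-1)/2}\times\R$ if $n$ is odd. Now
apply Theorem~\ref{thr}.
\end{proof}

\section{Remarks}

The proof shows that $(e^{-z},T_{k+1},\dots,T_n)$ is hypercyclic for
a dense $G_\delta$ set of $z\in C$. Kronecker's theorem is useful
only if one wants to name such a $z$. If $z=\sum c_jw_j\in C$ and
$1,c_1,\dots,c_n$ are linearly independent over $\Q$, then
$-z,w_1,\dots,w_n$ generate a dense additive subsemigroup of $\A$
\cite[Section~4]{abma}. By parts (a) and (c) of Lemma~\ref{basis},
this $z$ works.

The number $\lceil n/2\rceil+1$ equals
$\frac n2+\frac{5+(-1)^{n+1}}4$, the value given in
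\cite[Corollary~1.5]{shk}. The exponent $n$ in place of $n+1$ in the
abstract of that paper is a misprint.

\end{document}
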